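\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ms}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\var}{\varepsilon}
\newcommand{\sst}{2^{*\!*}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\begin{document}

\title{The optimal symmetry range for the biharmonic operator with Rellich potentials in high dimensions}
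\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent\footnotesize
We determine when the ground states of
$$
\Delta^2u=\la|x|^{-4}u+|x|^{-\beta}|u|^{q-2}u\quad\textrm{in $\R^N$},\qquad \beta=N-q(N-4)/2,
$$
are radially symmetric, for all large $N$ and all subcritical $q>2$. There is a number $\la_*(N,q)<0$ such that ground states are radial if and only if $\la\ge\la_*$, and $\la_*$ is exactly the value at which the radial ground state loses linear stability. The radial ground state is not explicit, and for most exponents it changes sign at the threshold. In every dimension $N\ge6$ we prove that ground states are axially symmetric, and we give explicit conditions for symmetry and for breaking symmetry.

\bigskip\noindent
\textbf{Keywords:} Rellich--Sobolev inequality, biharmonic operator, breaking symmetry, breaking positivity, Kazdan--Warner identity, logarithmic Sobolev inequality.

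\medskip\noindent
\textit{2020 Mathematics Subject Classification:} 26D10, 35B06, 35J30.
\end{abstract}

\section{Introduction}

This paper is concerned with the symmetry of least energy solutions to
\begin{equation}\label{eq:problem}
\begin{cases}
\Delta^2u=\la|x|^{-4}u+|x|^{-\beta}|u|^{q-2}u&\textrm{in $\R^N$}\\
u\in\mathcal D^{2,2}(\R^N)~,\quad u\ne0.
\end{cases}
\end{equation}
Functions are real valued, $N\ge5$, and
$$
2<q<\sst:=\frac{2N}{N-4},\qquad \beta=N-q\,\frac{N-4}2,\qquad \la<\gamma^2,\qquad\gamma:=\frac{N(N-4)}4 .
$$
Here $\gamma^2$ is the Rellich constant. Let
$$
S_q(\la)=\inf_{u\in\mathcal D^{2,2}(\R^N),\,u\ne0}
\frac{\int|\Delta u|^2dx-\la\int|x|^{-4}u^2dx}{\left(\int|x|^{-\beta}|u|^qdx\right)^{2/q}},
$$
and let $S^{\rm rad}_q(\la)$ be the same infimum over radial functions. A solution to (\ref{eq:problem}) is a {\em ground state} if it achieves $S_q(\la)$. It is a {\em radial ground state} if it is radial and achieves $S_q^{\rm rad}(\la)$.

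Bhakta and Musina \cite{BM} proved that both infima are achieved, that ground states are radial for $\la\ge0$, and that they are not radial when $-\la$ is large. They also showed that the radial solution is unique and positive for $\la\ge-(N-2)^2$, and asked whether it changes sign for very negative $\la$. Related fourth order problems are studied in \cite{CC,CM,DT,Yan}. To our knowledge, the literature contains no symmetry result for (\ref{eq:problem}) with $\la<0$.

For the first order Caffarelli--Kohn--Nirenberg inequalities the picture is complete. Catrina and Wang \cite{CW} discovered breaking symmetry, and Felli and Schneider \cite{FS} located the linear instability of the radial extremal. Dolbeault, Esteban and Loss \cite{DEL2} proved that symmetry holds in the whole linearly stable range; see \cite{FLZ} for the $L^p$ case. The method of \cite{DEL2} relies on an explicit positive radial extremal, which is not available for (\ref{eq:problem}).

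We call a radial ground state $u$ {\em linearly stable} if
$$
\int|\Delta v|^2dx-\la\int|x|^{-4}v^2dx\ge(q-1)\int|x|^{-\beta}|u|^{q-2}v^2dx
$$
for all $v\in\mathcal D^{2,2}(\R^N)$ with zero mean on the spheres centered at $0$. By the second variation, this is necessary for $u$ to achieve $S_q(\la)$. Our main result says that in high dimensions it is also sufficient, for every subcritical exponent.

\begin{Theorem}\label{T:main}
There exists $N_0$ such that for any $N\ge N_0$ and any $q\in(2,\sst)$ there is $\la_*=\la_*(N,q)<0$ with the following properties.
\begin{enumerate}
\item[(i)] If $\la_*\le\la<\gamma^2$, then every ground state is radially symmetric. In particular $S_q(\la)=S_q^{\rm rad}(\la)$, and radial ground states are linearly stable.
\item[(ii)] If $\la<\la_*$, then every radial ground state is linearly unstable. In particular $S_q(\la)<S_q^{\rm rad}(\la)$, and no ground state is radial.
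\item[(iii)] As $N\to\infty$, uniformly in $q\in(2,\sst)$,
$$
\la_*=-\frac{2\beta\gamma^2}{N(q-2)}\Big(1+\frac6N+o\Big(\frac1N\Big)\Big).
$$
\end{enumerate}
\end{Theorem}

The proof uses compactness and gives no value for $N_0$. Whether one can take $N_0=5$ remains open. The next result, which enters the proof, holds in low dimensions as well.

\begin{Theorem}\label{T:all}
Let $q\in(2,\sst)$ and $\la<\gamma^2$.
\begin{enumerate}
\item[(i)] If $N\ge6$, every ground state is invariant under the orthogonal transformations that fix some unit vector.
\item[(ii)] If $N\ge5$ and $\displaystyle(q-2)(\gamma^2-\la)<2N\gamma\,\frac{(N-2)(N-4)}{N(N+2)}$, every ground state is radial.
\item[(iii)] If $N\ge6$ and $\displaystyle(q-2)(\gamma^2-\la)>2N\gamma\,\frac{N-2}{N-5}$, every radial ground state is linearly unstable.
\end{enumerate}
\end{Theorem}

Theorem \ref{T:main} also shows that, unless $q$ is very close to $\sst$, positivity breaks before symmetry does.

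\begin{Corollary}\label{C:sign}
If $N$ is large and $2<q\le\sst-130N^{-3}$, then $\la_*<-(N-2)^2$. For $\la_*\le\la<-(N-2)^2$ every ground state is radial and changes sign infinitely many times.
\end{Corollary}

We describe the proof of Theorem \ref{T:main}. As $N\to\infty$ the problem converges to the logarithmic Sobolev inequality, a limit also exploited in \cite{DEFFL}. The limit problem has a whole family of nonradial extremals, so it does not decide the question. A second degeneracy comes from conformal invariance as $q\to\sst$. Both are removed by an identity of Kazdan--Warner type \cite{KW}, see Section \ref{S:cyl}. This identity has to be expanded to third order around the radial ground state. However, the nonlinearity is not twice differentiable at the zeros of that function, and there may be infinitely many of them. We control these zeros, uniformly in $N$ and $q$, in Section \ref{S:radial} and in the Appendix.

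Theorem \ref{T:all} is proved in Section \ref{S:all}. Part (i) averages the second variation over conformal vector fields, as in Lawson--Simons \cite{LS} and Xin \cite{Xin}, with a center of mass condition in the spirit of Hersch \cite{He}. Part (ii) follows the reduction to one dimension of \cite{DEL1}.

\medskip\small
\noindent{\bf Notation}

We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $N,q,\la$, and $A\approx B$ if also $B\lesssim A$. We put $\langle y\rangle=(1+y^2)^{1/2}$. The sphere $\Sf^{N-1}$ carries the uniform probability measure $d\sigma$, and $L=-\Delta_\sigma$. On the cylinder $\cC=\R\times\Sf^{N-1}$, integrals, scalar products $\ip\cdot\cdot$ and norms $\|\cdot\|_j$ refer to $ds\,d\sigma$.
\normalsize

\section{The problem on the cylinder}\label{S:cyl}

We put
$$
p=q-2,\quad p_*=\frac8{N-4},\quad\delta=\frac{p_*}4,\quad\theta=\frac\beta{2q},\quad\mu=-\la,
$$
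so that $\frac1q=\frac\theta2+\frac{1-\theta}{\sst}$ and $1-\theta=\frac{Np}{4q}$. Two parameters $b$ and $\xi$, both increasing in $\mu$, are defined by
\begin{equation}\label{eq:bxi}
b=\frac{p(\gamma^2+\mu)}{p_*\gamma^2},\qquad\mu=\frac{\theta\gamma^2}{1-\theta}(1+p_*\xi).
\end{equation}
Since $p_*\gamma^2=2N\gamma$, Theorem \ref{T:all} (ii) and (iii) are conditions on $b$. One checks that
\begin{equation}\label{eq:bxi2}
b=\frac{1+\theta p_*\xi}{1+\theta p_*/2},\qquad\frac pb=\frac{(1-\theta)p_*}{1+\theta p_*\xi},\qquad\frac{\mu}{\theta(\gamma^2+\mu)}=1+\frac{p\xi}b .
\end{equation}

We use the Emden--Fowler transform
$$
u(x)=(\gamma^2+\mu)^{1/p}|x|^{-\frac{N-4}2}w(s,\sigma),\qquad \sigma=\frac x{|x|},\quad t=-\log|x|,\quad s=\sqrt N\,t .
$$
It turns $\Delta^2$ into $(-\partial_t^2+L+\gamma)^2-4\partial_t^2=\gamma^2(1+p_*P)$, where
$$
P=H+\delta H^2-\frac2\gamma\,\partial_s^2,\qquad H=-\partial_s^2+\frac LN .
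$$
We denote by $\nabla$ the gradient for which $\ip v{Hv}=\int|\nabla v|^2$. Problem (\ref{eq:problem}) becomes
\begin{equation}\label{eq:w}
Pw=b\,g(w),\qquad g(w)=w\,\frac{|w|^p-1}p,\qquad w\in H^2(\cC).
\end{equation}
Ground states minimize
$$
I(w)=\Big(1+\frac pbK(w)\Big)\frac{\|w\|_2^2}{\|w\|_q^2},\qquad K(w)=\frac{\ip w{Pw}}{\|w\|_2^2},
$$
and solutions satisfy $\int|w|^q=I(w)^{q/p}=(1+\frac pbK(w))\int w^2$. By subcritical elliptic regularity they are bounded and of class $C^4$. Dilations of $u$ are translations in $s$.

The sharp Sobolev inequality \cite{Lieb} reads
\begin{equation}\label{eq:Sob}
s_*\|v\|_{\sst}^2\le\|v\|_2^2+p_*\ip v{Pv},
\end{equation}
with equality for $U=(\cosh t)^{-(N-4)/2}$. As $N\to\infty$ we have $U\to e^{-s^2/4}$, with uniform exponential bounds. Hence $K(U)\lesssim1$, and $\alpha\mapsto\log\|U\|_{1/\alpha}$ has bounded first and second derivatives on $[1/\sst,1/2]$, an interval of length $2/N$. In particular $s_*=1+O(1/N)$.

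On spherical harmonics of degree $\ell$ the operator $P$ acts as
$$
P_\ell=P_0+h_\ell+\delta h_\ell^2-2\delta h_\ell\partial_s^2,\qquad P_0=\delta\partial_s^4-\Big(1+\frac2\gamma\Big)\partial_s^2,\qquad h_\ell=\frac{\ell(\ell+N-2)}N .
$$
For a radial ground state $W=W(s)$ we put $\cL=P-b\,g'(W)$, and we let $\nu$ be the bottom of the spectrum of $P_1-b\,g'(W)$. Since $P_\ell\ge P_1$ for $\ell\ge1$, $W$ is linearly stable if and only if $\nu\ge0$.

Fix a unit vector $e$, and put $y=\sqrt N\,\sigma\cdot e$ and $F=y\cosh t$. Functions of $(s,y)$ will be called {\em axial}. The next identity is the main tool of the paper.

\begin{Lemma}\label{L:KW}
Let $\cY=\cosh t\,\nabla_\sigma y\cdot\nabla_\sigma-y\sinh t\,\partial_t-\frac{N-4}2F$. If $e^{2|t|}v\in H^4(\cC)$, then
\begin{equation}\label{eq:KW}
\ip{Pv-b\,g(v)}{\cY v}=-2\theta\int F\big(b\,v\,g(v)-\xi v^2\big).
\end{equation}
In particular, any solution $w$ to (\ref{eq:w}) with $e^{2|t|}w\in L^2(\cC)$ satisfies
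\begin{equation}\label{eq:K0}
\cK(w):=\ip{Fw}{Pw}-\xi\int Fw^2=0 .
\end{equation}
\end{Lemma}

\proof
Under the Emden--Fowler transform, $\cY$ is the mean of $\sqrt N\,\partial_e$ and of its conjugate by $t\mapsto-t$. Since $\int\Delta u\,\Delta\partial_eu=0$ and $P$ is even in $t$, we have $\ip{(1+p_*P)v}{\cY v}=0$. The vector field in $\cY$ has divergence $-NF$. Hence $\int v\,\cY v=2\int Fv^2$ and $\int|v|^pv\,\cY v=2\theta\int F|v|^q$. Therefore
$$
p_*\gamma^2\ip{Pv-b\,g(v)}{\cY v}=2\mu\int Fv^2-2\theta(\gamma^2+\mu)\int F|v|^q .
$$
Now (\ref{eq:KW}) follows from $|v|^q=v^2+p\,v\,g(v)$ and (\ref{eq:bxi2}). For a solution as in the statement, $e^{2|t|}w\in H^4$ by elliptic estimates, and (\ref{eq:KW}) gives (\ref{eq:K0}).
\QED

\section{Axial symmetry and explicit bounds}\label{S:all}

\noindent{\bf Proof of Theorem \ref{T:all} (i).}
Let $u$ be a ground state. The function
$$
e\mapsto\int{\rm dist}_{\Sf^{N-1}}\Big(\frac x{|x|},e\Big)|x|^{-\beta}|u|^qdx
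$$
is of class $C^1$ on the sphere, and we may assume that $e_N$ is a minimum point. Put $n=N-1\ge5$ and write $x=(r\omega,x_N)$ with $\omega\in\Sf^{n-1}$. Then
\begin{equation}\label{eq:center}
\int\omega_i\,|x|^{-\beta}|u|^qdx=0,\qquad i=1,\dots,n.
\end{equation}
Let $X_i=\nabla_\omega\omega_i\cdot\nabla_\omega$ and let $\Phi_i^\tau$ be its flow, which preserves $|x|$. For integrable $f$ we have
$$
\int f\circ\Phi^\tau_i\,dx=\int f\,(\cosh\tau-\omega_i\sinh\tau)^{1-n}dx .
$$
At $\tau=0$ the first derivative is $(n-1)\int f\omega_i$, and the second derivatives sum to zero over $i$.

The map $\Phi_i^\tau$ is smooth for $r>0$ and homogeneous of degree one in $r\omega$. By a change of variables and the Hardy inequality in $\R^n$, the function $E_i(\tau)=\int|\Delta(u\circ\Phi_i^\tau)|^2$ is smooth, and its derivatives are continuous quadratic forms of $u\in\mathcal D^{2,2}$. The minimality of $u$ and (\ref{eq:center}) give
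$$
T(u):=\frac12\sum_iE_i''(0)\ge0 .
$$

We compute $T$ on $C_c^\infty(\{r>0\})$, which is dense in $\mathcal D^{2,2}$ because $n\ge5$. With $L'=-\Delta_\omega=-\sum X_i^2$ we have
$$
T(u)=\sum_i\int|\Delta X_iu|^2-\int\Delta u\,\Delta L'u .
$$
Bochner's formula on $\Sf^{n-1}$ gives
\begin{equation}\label{eq:comm}
L'X_iv=X_i(L'-n+3)v-2\omega_iL'v,\qquad\sum_i\omega_iX_i=0 .
\end{equation}
Split $\int|\Delta u|^2=\int|\Delta'u|^2+2\int|\nabla'\partial_Nu|^2+\int|\partial_N^2u|^2$, where $\Delta'$ and $\nabla'$ act in $\R^n$. The last term does not contribute to $T$. By (\ref{eq:comm}), the second one contributes $-2(n-3)\int r^{-2}|\nabla_\omega\partial_Nu|^2\le0$.

For the first one, write $u=r^{-(n-4)/2}v(\log r,\omega,x_N)$. Let $\partial$ be the derivative in $\log r$, and put $\gamma_n=n(n-4)/4$. Then $\Delta'^2$ becomes $(-\partial^2+L'+\gamma_n)^2-4\partial^2$, and by (\ref{eq:comm}) the contribution is
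\begin{multline*}
\big\langle L'v,\big[(-\partial^2+L'+\gamma_n-n+3)^2+4L'-(-\partial^2+L'+\gamma_n)^2\big]v\big\rangle\\
=-\big\langle L'v,\big[-2(n-3)\partial^2+2(n-5)L'+(n-3)(2\gamma_n-n+3)\big]v\big\rangle .
\end{multline*}
For $n\ge5$ we have $(n-3)(2\gamma_n-n+3)\ge1$. Thus $T(u)\le-\int r^{-4}|\nabla_\omega u|^2dx$, and this extends to $\mathcal D^{2,2}$ by density. Since $T(u)\ge0$, $u$ does not depend on $\omega$.
\QED

\noindent{\bf Proof of Theorem \ref{T:all} (ii).}
By \cite[Theorem 5.1]{BM} we may assume that $\mu>0$, so that $p/b\le p_*$. Expand $w=\sum w_{\ell j}(s)Y_{\ell j}$ in orthonormal spherical harmonics. Beckner's inequality \cite{Be} on $\Sf^d$, $d=N-1$, states that
$$
\Big\|\sum c_{\ell j}Y_{\ell j}\Big\|^2_{L^q(\Sf^d)}\le\sum a_\ell c_{\ell j}^2,\qquad a_\ell=\prod_{i=0}^{\ell-1}\Big(1+\frac{dp/q}{i+d/q}\Big).
$$
With Minkowski's inequality in $L^{q/2}(\R)$ this gives $\|w\|_q^2\le\sum a_\ell\|w_{\ell j}\|_q^2$.

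Let $I_0$ be the radial minimum of $I$ and put $c_\ell=1+\frac pb(h_\ell+\delta h_\ell^2)$. The symbols satisfy $1+\frac pbP_\ell(\tau)\ge c_\ell\big(1+\frac pbP_0(\tau/\sqrt{c_\ell})\big)$. By scaling in $s$,
$$
\ip v{(1+\tfrac pbP_\ell)v}\ge c_\ell^{\frac12+\frac1q}I_0\|v\|_q^2 .
$$
So $I(w)>I_0$ for every nonradial $w$, provided that $c_\ell^{1/2+1/q}>a_\ell$ for all $\ell\ge1$.

Put $\Sigma=\sum_{i<\ell}(i+\frac N2+1)^{-1}$. Then $\log a_\ell\le p(\frac N2+1)\Sigma$. Moreover,
$$
1+p_*(h_\ell+\delta h_\ell^2)=\gamma^{-2}\Big(\ell+\frac N2\Big)^2\Big(\ell+\frac N2-2\Big)^2\ge\Big(1+\frac{2\ell}N\Big)^4\ge e^{4\Sigma}.
$$
Bernoulli's inequality then gives $\log c_\ell\ge4p\Sigma/(bp_*)$. As $\frac12+\frac1q\ge\frac{N-2}N$, it suffices that $b<\frac{(N-2)(N-4)}{N(N+2)}$, which is the assumption.
\QED

\noindent{\bf Proof of Theorem \ref{T:all} (iii).}
Let $W$ be a radial ground state and $K=K(W)$. Stationarity of $I$ under dilations of $s$ gives $2K\le(b+pK)/q$, hence
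\begin{equation}\label{eq:Krad}
K(W)\le b/4 .
\end{equation}
Since $Wg'(W)-g(W)=|W|^pW$ and $h_1<1$, we have
\begin{equation}\label{eq:nu}
\nu\int W^2\le\ip W{(P_1-P_0)W}-b\int|W|^q\le\Big(1+\delta+\frac{\delta b}2-b\Big)\int W^2 .
\end{equation}
The right hand side is negative if $b>\frac{N-2}{N-5}$.
\QED

\section{Ground states in high dimensions}\label{S:limit}

By Theorem \ref{T:all}, for large $N$ it remains to study the range
\begin{equation}\label{eq:range}
\mu>0,\qquad|b-1|\le10/N .
\end{equation}
From now on we consider sequences $N\to\infty$, with $q$ and $\mu$ depending on $N$ and satisfying (\ref{eq:range}). We omit the index and pass to subsequences freely; constants may depend on the sequence. Notice that $p\le p_*\to0$. Ground states are axial, after a rotation.

The variable $y$ has a density $\pi_N\lesssim e^{-y^2/4}$, which tends to the standard Gaussian density $\pi_\infty$. Moreover $\pi_N\approx e^{-y^2/2}$ for $|y|\le3N^{1/4}$. Local convergence refers to $(s,y)\in\R^2$, and limits are integrated against $\pi_\infty\,ds\,dy$. On axial functions,
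$$
H=-\partial_s^2-\Big(1-\frac{y^2}N\Big)\partial_y^2+\frac{N-1}Ny\partial_y,\qquad P\to P_\infty:=-\partial_s^2-\partial_y^2+y\partial_y .
$$
We will use a weight and two norms:
$$
m=e^{\sqrt{1+s^2+y^2}},\qquad\tn v^2=\|v\|_2^2+\ip v{Pv},\qquad\|v\|_*^2=\|v\|_2^2+\delta\ip v{Pv}.
$$
For a smooth $\eta(s,y)$ put $\br\eta=|D\eta|+|D^2\eta|$. Since $\delta y^2\lesssim1$, multiplication by $\eta$ is uniformly bounded in both norms if $|\eta|+\br\eta\lesssim1$. From the pointwise identity
$$
|H(\eta r)|^2-H(\eta^2r)Hr=(rH\eta-2\nabla\eta\cdot\nabla r)^2+2|\nabla\eta|^2rHr
$$
and one integration by parts we get the localization formula
\begin{equation}\label{eq:IMS}
\big|\ip{\eta r}{P(\eta r)}-\ip{\eta^2r}{Pr}\big|\lesssim\int\br\eta^2\big(r^2+\delta|\nabla r|^2\big).
\end{equation}

\subsection{Linear estimates}

\begin{Lemma}\label{L:small}
For any $A>0$ there is $\epsilon>0$ such that the following holds for large $N$. If $\zeta\ge0$, $\Omega\le b\,g'(\zeta)+A$, and $\int_{\{v\ne0\}}\zeta^{\sst}\le\epsilon$, then $\ip v{(P-\Omega)v}\ge A\|v\|_*^2$.
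\end{Lemma}

\proof
We have $(1+p)^{1/p}\le3$, and $(x^p-1)/p$ increases with $p$. Hence $g'(\zeta)\le((3\zeta)^{p_*}-1)/p_*$. Put $a=(3^{\sst}\epsilon)^{4/N}/s_*$. By H\"older's inequality and (\ref{eq:Sob}),
$$
\ip v{(P-\Omega)v}\ge(1-ab)\ip v{Pv}+\Big(\frac{b(1-a)}{p_*}-A\Big)\|v\|_2^2 .
$$
For large $N$, both $1-ab$ and $1-a$ exceed $(|\log\epsilon|-C)/N$.
\QED

We say that a sequence of axial functions $\zeta\ge0$ is {\em tight} if $\int\zeta^{\sst}\lesssim1$ and $\limsup_N\int_{m>R}\zeta^{\sst}\to0$ as $R\to\infty$. By (\ref{eq:Sob}), applied to cut-offs of $v$, the sequence $|v|$ is tight if $\tn v\lesssim1$ and $\limsup_N\int_{m>R}v^2\to0$.

\begin{Lemma}\label{L:linear}
Let $k\ge1$ and let $\zeta$ be tight. Let $\Omega$ be axial, bounded for each $N$, with $\Omega\le b\,g'(\zeta)+C$. There is a compact set $Q\subset\R^2$ such that, for large $N$, the following holds. If $r\in H^2(\cC)$ is axial, $(P-\Omega)r=f$, and $|\ip fv|\le B\|m^{-2k}v\|_*$ for all axial $v$, then
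$$
\|m^{2k}r\|_*+\tn{m^kr}\lesssim B+\|r\|_{L^2(Q)} .
$$
\end{Lemma}

\proof
We first show that axial functions $v$ supported in $|y|\le2N^{1/4}$ satisfy
\begin{equation}\label{eq:Hardy}
\int\Omega_+v^2\le\frac12\ip v{Pv}+C\int\langle y\rangle^2v^2 .
\end{equation}
Put $\tilde\zeta=e^{-y^2}\zeta$, which is bounded in $L^2(ds\,dy)$ on every unit square of the strip. Since $py^2\lesssim1$ there, we have $\Omega_+\lesssim\langle y\rangle^2+\tilde\zeta$. Now apply $\|\tilde v\|_{L^4}^2\lesssim\|\tilde v\|_{L^2}\|\tilde v\|_{H^1}$ to $\tilde v=e^{-y^2/4}v$ on each square, and sum.

Next, let $m_j=m^{2k}/(1+m^{2k}/j)$. It is bounded and $\br{m_j}\lesssim m_j$. Let $\chi$ be a cut-off function, equal to $1$ on a disk of radius $R\ge1$ and supported in the doubled disk $Q$. For $\eta=\chi m_j$ or $\eta=(1-\chi)m_j$, testing with $\eta^2r$ and using (\ref{eq:IMS}) we find
\begin{equation}\label{eq:test}
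\ip{\eta r}{(P-\Omega)\eta r}\le C_k\big(B^2+\|m_jr\|_*^2\big),
\end{equation}
with $C_k$ independent of $R$. Take $A\gg C_k$ in Lemma \ref{L:small}, and then $R$ large. We get
$$
\|(1-\chi)m_jr\|_*^2\le B^2+\tfrac18\|m_jr\|_*^2 .
$$
For $\eta=\chi m_j$, (\ref{eq:test}) and (\ref{eq:Hardy}) give
$$
\|\chi m_jr\|_*^2\lesssim\|r\|^2_{L^2(Q)}+\delta\big(B^2+\|m_jr\|^2_*\big).
$$
Adding, and letting $j\to\infty$, we obtain the bound on $\|m^{2k}r\|_*$.

Finally, let $\chi_N(y)$ be a cut-off between $|y|=N^{1/4}$ and $|y|=2N^{1/4}$. The same test with $\eta=\chi_Nm^k$, together with (\ref{eq:Hardy}), bounds $\tn{\chi_Nm^kr}$. The remaining part has norm $\lesssim\delta^{-1/2}e^{-N^{1/4}}\|m^{2k}r\|_*$.
\QED

Sequences bounded in $\tn\cdot$ are precompact in $L^j_{\rm loc}(\R^2)$ for every finite $j$. We will also use the following rule. If $\tn{mr_1}$ and $\tn{mr_2}$ are bounded, $r_i\to r_{i,\infty}$ locally, and $Pr_2$ is bounded in $L^2_{\rm loc}$, then
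\begin{equation}\label{eq:rule}
\ip{r_1}{Pr_2}\to\ip{r_{1,\infty}}{P_\infty r_{2,\infty}},\qquad\ip{Fr_1}{Pr_2}\to\ip{y\,r_{1,\infty}}{P_\infty r_{2,\infty}} .
\end{equation}
Indeed, this is clear after inserting a compactly supported cut-off, and the rest is uniformly small because of the weight $m$.

\subsection{The limit profile}

We put
$$
G(s)=e^{\frac12-\frac{s^2}4},\qquad G_a=G\,e^{\frac{ay}2-\frac{a^2}4},\qquad\ms=\int G^2ds .
$$
Then $P_\infty G_a=G_a\log G_a$. Under the probability measure $G_a^2/\ms$, the variables $s$ and $y-a$ are independent standard Gaussians. The logarithmic Sobolev inequality \cite{Gr} can be written as
\begin{equation}\label{eq:LSI}
\int v^2\log|v|\le\int|Dv|^2+\frac12\|v\|_2^2\log\frac{\|v\|_2^2}{\ms}.
\end{equation}
By Carlen's theorem \cite{Ca}, equality holds only for multiples of $G_a(s-s_0,y)$.

\begin{Proposition}\label{P:limit}
Let $w$ be either a radial ground state, or a ground state with $\xi\le1$. Up to translations and sign, $w\to G_a$ locally for some $a\in\R$, with $a=0$ in the radial case. Moreover $\tn{m^kw}\lesssim1$ for every $k$, and $K(w)\to(1+a^2)/4$. If $a\ne0$, then $\xi\to(3+a^2)/4$.
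\end{Proposition}

\proof
{\em Step 1: $K(w)\lesssim1$.} In the radial case this is (\ref{eq:Krad}). Ground states minimize $(\ip w{Pw}+\frac bp\|w\|_2^2)/\|w\|_q^2$. Comparing two values of $b$, we see that $K(w)$ is nondecreasing in $\mu$. So we may assume that $\xi=1$.

By H\"older's inequality and (\ref{eq:Sob}),
\begin{equation}\label{eq:Holder}
\|v\|_q^2\le\|v\|_2^{2\theta}\|v\|_{\sst}^{2(1-\theta)}\le\|v\|_2^2\Big(\frac{1+p_*K(v)}{s_*}\Big)^{1-\theta}.
\end{equation}
Put $x(v)=(1+p_*K(v))/(1+p_*)$ and $\Theta(x)=\log(\theta+(1-\theta)x)-(1-\theta)\log x$. By (\ref{eq:bxi2}) and (\ref{eq:Holder}), $\log I(v)\ge c_0+\Theta(x(v))$ with $c_0$ independent of $v$.

For $v=U$ the second inequality in (\ref{eq:Holder}) is an equality. The first one loses a factor at most $\exp(C\theta(1-\theta)N^{-2})$, by the remark after (\ref{eq:Sob}). Also $x(U)=1+O(1/N)$, and
$$
\Theta(1)=0,\qquad x\Theta'(x)=\theta(1-\theta)\frac{x-1}{\theta+(1-\theta)x}.
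$$
Thus $I(w)\le I(U)$ gives $\Theta(x(w))\lesssim\theta(1-\theta)N^{-2}$. Hence $x(w)\le1+C/N$, that is, $K(w)\lesssim1$.

{\em Step 2: mass.} Since $\ip G{PG}\to\int G^2\log G$, we have $I(G)^{q/p}\to\ms$. Hence $\int w^2\le\int|w|^q\le\ms+o(1)$. By (\ref{eq:Holder}) and $1-\theta\le Np$ we have $I(w)\ge e^{-Cp}$, so that $\int w^2\gtrsim1$. In particular $\tn w\lesssim1$. Testing $Hy=h_1y$ with $yw^2$ we also get $\int y^2w^2\lesssim1$.

{\em Step 3: the limit.} Suppose that the mass of $w$ on unit slabs in $s$ tends to $0$ uniformly. By (\ref{eq:Sob}), so does $\int|w|^{\sst}$ on these slabs. Take a partition $\sum\chi_j(s)^2=1$ subordinate to such slabs, and put $\Omega=b\,g(w)/w\le b\,g'(|w|)$. By Lemma \ref{L:small} and (\ref{eq:IMS}), for any $A$ and large $N$,
$$
A\int w^2\le\sum_j\ip{\chi_jw}{(P-\Omega)\chi_jw}\lesssim1,
$$
which is impossible.

So, after translations, $w\to w_\infty\ne0$ locally, and $P_\infty w_\infty=w_\infty\log|w_\infty|$. Testing with $w_\infty$ (after a cut-off) and using (\ref{eq:LSI}), we get $\int w_\infty^2\ge\ms$. By Step 2 equality holds. Hence $w_\infty=\pm G_a(s-s_0,y)$ and no mass is lost, so $|w|$ is tight. Lemma \ref{L:linear} with $f=0$ gives the weighted bounds. By (\ref{eq:rule}),
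$$
K(w)\to\frac1\ms\int G_a^2\log G_a=\frac{1+a^2}4,\qquad\ip{Fw}{Pw}\to\int yG_a^2\log G_a=\ms a\,\frac{3+a^2}4 .
$$
Since $\int Fw^2\to\ms a$, the last claim follows from (\ref{eq:K0}).
\QED

\section{Radially symmetric ground states}\label{S:radial}

Let $W\to G$ be a sequence of radial ground states. By Proposition \ref{P:limit} the convergence is uniform, and $|W|\lesssim e^{-k|s|}$ for every $k$. The operator $\cL$ tends to
$$
\cL_\infty=P_\infty-1-\log G=\Big(-\partial_s^2+\frac{s^2}4-\frac12\Big)+(-\partial_y^2+y\partial_y)-1,
$$
whose kernel is spanned by $G'$ and $Gy$. We put
$$
\kappa(s)=\cosh t\,\big(bW+qb\,g(W)-2\xi W\big).
$$

\begin{Lemma}\label{L:phi}
For large $N$, $\nu$ is an eigenvalue, and $\nu\to0$. It has an eigenfunction $\varphi\to G$ with $\int\varphi^2=\ms$ and $\tn{m^k\varphi y}\lesssim1$ for every $k$. The number $\nu$ has the sign of $\int\kappa\varphi$, and
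\begin{equation}\label{eq:kphi}
\int\kappa\varphi=2\ms\Big(\frac34-\xi\Big)+o(1+|\xi|).
\end{equation}
If $\xi$ is bounded, there is $\psi_0(s)\perp\varphi$ with $\cL(\psi_0y)=(\kappa-c\varphi)y$, where $c=\ms^{-1}\int\kappa\varphi$, and $\tn{m^k\psi_0y}\lesssim1$.
\end{Lemma}

\proof
We have $-C\le\nu\le o(1)$ by (\ref{eq:nu}), while the essential spectrum lies in $[b/p,\infty)$. By Lemma \ref{L:linear}, $\varphi$ converges to an eigenfunction of $-\partial_s^2+\frac{s^2}4-\frac12$ with nonpositive eigenvalue. Hence $\nu\to0$ and, up to sign, $\varphi\to G$. Since $\int G^2\log G=\ms/4$, we obtain (\ref{eq:kphi}).

Differentiate (\ref{eq:KW}) at $v=W$ in the direction $\varphi y$, using $Wg'(W)+g(W)=W+q\,g(W)$. We have $\cY W=-zy/\delta$ with $z=W\cosh t+\delta\sinh t\,\partial_tW$, so that
$$
\nu\int z\varphi=2\delta\theta\int\kappa\varphi .
$$
As $\int z\varphi\to\ms$, the two signs agree.

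Finally, Lemma \ref{L:linear} and compactness give $\|\psi\|_2\lesssim\|m^2\cL(\psi y)\|_2$ for $\psi(s)\perp\varphi$, because $\cL_\infty$ has no kernel of the form $\psi y$ with $\psi\perp G$. Existence and the bounds for $\psi_0$ follow.
\QED

Put $M(s)=\sup_{s'\ge s}|W(s')|$ for $s\ge0$, and $M(s)=\sup_{s'\le s}|W(s')|$ for $s<0$. The next lemma says that the zeros of $W$ are uniformly simple, and that $\varphi$ and $\psi_0$ decay almost as fast as $W$. It is proved in the Appendix. In its statement and in Lemma \ref{L:Taylor}, $\psi_0$ is considered only when $\xi$ is bounded.

\begin{Lemma}\label{L:tail}
For large $N$ there is a covering of $\R$ by intervals $J$, with bounded overlap, and a subordinate partition of unity $\eta_J$, with the following properties. Put $M_J=\sup_JM$ and $\Lambda_J=2+|\log M_J|$. Then $M\approx M_J$ on $J$, $\Lambda_J^{-1}\lesssim|J|\lesssim1$, and $|\eta_J^{(j)}|\lesssim|J|^{-j}$ for $j\le3$. Each interval is of one of two types:
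\begin{description}
\item[\rm{\em plain}:] $|W|\gtrsim M_J$ on $J$;
\item[\rm{\em nodal}:] $N\lesssim\Lambda_J$, and on $J$ we have $|J||W'|\gtrsim M_J$ and $|J|^j|W^{(j)}|\lesssim M_J$ for $j\le3$.
\end{description}
If $\psi\in\{\varphi,\psi_0,W\cosh t\}$, then $|\psi|\lesssim M^{2/3}$ on $\R$, and $|J|^j|\psi^{(j)}|\lesssim M_J^{2/3}$ on nodal intervals, for $j\le3$.
\end{Lemma}

Since $M\lesssim e^{-k|s|}$ for all $k$, for any $\alpha,C>0$ the sums
\begin{equation}\label{eq:sum}
\sum_J\Lambda_J^CM_J^\alpha\sup_Je^{C|s|}
\end{equation}
are bounded, with uniformly small tails. We now estimate the remainder
$$
\cR(v)=g(W+v)-g(W)-g'(W)v .
$$

\begin{Lemma}\label{L:Taylor}
Let $\var\to0$ be positive and put $v=\var\varphi y$.
\begin{enumerate}
\item[(i)] For every axial $h$ we have $|\int\cR(v)h|\lesssim\var^2\|m^{-2}h\|_*$.
\item[(ii)] Let $r$ be axial, with $\tn{mr}\lesssim1$ and $r\to r_\infty:=G(\frac{y^2}2-1)$ locally. If $\psi\in\{\psi_0,W\cosh t\}$, then $\int\psi y\,\cR(v+\var^2r)=o(\var^3)$.
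\end{enumerate}
\end{Lemma}

\proof
Fix $J$ and $y$, and write $M,\Lambda$ for $M_J,\Lambda_J$. Put $\varrho=\var\langle y\rangle M^{-1/3}$, so that $|v|\lesssim\varrho M$ on $J$. In this proof $A\preceq B$ means $A\lesssim(\Lambda\langle y\rangle)^CB$. We let $[f]_j$ be the norm of $f$ in $L^2(J)$ if $J$ is plain, and in $H^j(J)$ if $J$ is nodal. We claim that
\begin{align}
\Big|\int\eta_J\cR(v)h\,ds\Big|&\preceq\var^2M^{1/3}[h]_1,\label{eq:T1}\\
\Big|\int\eta_J\psi\big(\cR(v)-\cR(-v)\big)ds\Big|&\preceq\var^3M^{2/3},\label{eq:T2}\\
\Big|\int\eta_J\psi\big(\cR(v+\var^2r)-\cR(v)\big)ds\Big|&\preceq\var^3M^{1/15}\big(1+\|r\|^2_{H^1(J)}\big).\label{eq:T3}
\end{align}
We will use $\sup_J|r|\preceq\|r\|_{H^1(J)}$ and the scaling rule
\begin{equation}\label{eq:scal}
g(Mx)=M^{1+p}g(x)+\frac{M^p-1}p\,Mx .
\end{equation}

{\em Case $\varrho\le c$, with $c$ small.} For $|\tau|\le1$, the function $a=W+\tau v$ obeys the same bounds as $W$ in Lemma \ref{L:tail}. Hence $\int_J|a|^{-3/5}\preceq M^{-3/5}$. Since $|g'(a)|\lesssim\Lambda+|\log|a/M||$, also $\|g'(a)\|_{L^2(J)}\preceq1$. For $f$ supported in $J$ put $\Psi_f(\tau)=\int g'(a)f\,ds$. Then
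\begin{equation}\label{eq:Psi}
|\Psi_f'|\preceq\varrho\,[f]_1,\qquad|\Psi_f''|\preceq\varrho^2[f]_2 .
\end{equation}
If $J$ is plain, this follows from $|g''(a)|\lesssim M^{-1}$ and $|g'''(a)|\lesssim M^{-2}$. If $J$ is nodal, we integrate by parts, which is allowed since $g'$ is locally absolutely continuous:
$$
\Psi_f'=\int g''(a)vf\,ds=-\int g'(a)\Big(\frac{vf}{a'}\Big)'ds .
$$
Repeating this once more gives (\ref{eq:Psi}).

The integral in (\ref{eq:T1}) equals $\int_0^1(\Psi_f(\tau)-\Psi_f(0))d\tau$ with $f=\eta_Jvh$, so it is $\preceq M\varrho^2[h]_1$. The one in (\ref{eq:T2}) equals $\int_{-1}^1(\Psi_f(\tau)-\Psi_f(0))d\tau$ with $f=\eta_J\psi v$, so it is $\preceq M^{5/3}\varrho^3$. This proves (\ref{eq:T1}) and (\ref{eq:T2}).

For (\ref{eq:T3}), take $a=W+v$ and write
$$
\cR(v+\var^2r)-\cR(v)=\var^2\big(g'(a)-g'(W)\big)r+\big[g(a+\var^2r)-g(a)-\var^2g'(a)r\big].
$$
By (\ref{eq:Psi}), the first term contributes $\preceq\var^2\varrho M^{2/3}[r]_1$. By (\ref{eq:scal}), the bracket is $\lesssim|a|^{-3/5}|\var^2r|^{8/5}$. It thus contributes $\preceq\var^{16/5}M^{1/15}(1+\|r\|^2_{H^1(J)})$.

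{\em Case $\varrho>c$.} Put $l=1+|\log|W/M||$, so that $\|l\|_{L^2(J)}\lesssim1$. By (\ref{eq:scal}), $|\cR(\pm v)|\lesssim M\varrho^2l$. This gives (\ref{eq:T1}), and also (\ref{eq:T2}) after multiplying by $\varrho/c>1$. From $|g'(x)|\lesssim|x|^{-1/10}+|x|^{1/10}$ we get
$$
|\cR(v+\var^2r)-\cR(v)|\preceq\var^{9/5}(1+r^2)\,l .
$$
Multiplying by $(\varrho/c)^{3/2}>1$, we bound the left hand side of (\ref{eq:T3}) by $\var^{33/10}M^{1/6}(1+\|r\|_{H^1(J)}^2)$, up to the allowed factors. The claim is proved.

To get (i), integrate (\ref{eq:T1}) against $\pi_N\,dy$ and sum over $J$, using (\ref{eq:sum}). The derivative of $h$ appears only on nodal intervals. There it costs a factor $\delta^{-1/2}\lesssim\Lambda_J^{1/2}$, which is harmless.

In (ii), only the odd part in $y$ of $\cR(v)$ contributes. By (\ref{eq:T2}), (\ref{eq:T3}) and (\ref{eq:sum}), the intervals not meeting $[-R,R]$ and the region $|y|>R$ contribute at most $o_R(1)\var^3$, uniformly in $N$. On the remaining compact set $W\to G>0$, so Taylor's formula applies, with $g''(W)\to1/G$ and $g'''(W)\to-1/G^2$. The second order term is even in $y$. The third order term tends to
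$$
y\,r_\infty-\frac16Gy^3=G\Big(\frac{y^3}3-y\Big).
$$
Since $\int(\frac{y^4}3-y^2)\pi_\infty\,dy=0$, we conclude by letting $R\to\infty$.
\QED

\section{Symmetry and breaking symmetry}\label{S:sym}

\begin{Proposition}\label{P:key}
Assume (\ref{eq:range}) and $\xi\le1$. Let $w$ be a sequence of nonradial ground states, and $W$ any sequence of radial ground states. Then $\liminf\xi\ge3/4$, and for large $N$ we have $\nu<0$ and $K(w)>K(W)$.
\end{Proposition}

\proof
It suffices to argue along a subsequence on which $w\to G_a$ and $W\to G$. If $a\ne0$, then $\xi\to(3+a^2)/4>3/4$, and everything follows from Proposition \ref{P:limit} and Lemma \ref{L:phi}. So let $a=0$. After a translation of size $o(1)$ we have $w-W\perp G'$. We write
$$
\rho=w-W=\var\varphi y+\tilde\rho,\qquad\tilde\rho\perp G',\ \varphi y .
$$
Then $\var\to0$, and we may assume that $\var\ge0$ by reversing the axis.

{\em Step 1: $\var>0$, and $r=\tilde\rho/\var^2$ satisfies $\tn{mr}\lesssim1$ and $r\to r_\infty$.} Put $w_1=W+\var\varphi y$ and $\Omega=b\,(g(w)-g(w_1))/(w-w_1)$, with $\Omega=b\,g'(w)$ where $w=w_1$. Then
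$$
(P-\Omega)\tilde\rho=b\,\cR(\var\varphi y)-\var\nu\varphi y .
$$
We have $\Omega\le b\,g'(\zeta)$ for the tight sequence $\zeta=\max(|w|,|w_1|)$. Since $w_1\to G>0$ locally uniformly, $\Omega\to1+\log G$ in $L^j_{\rm loc}$ for all finite $j$. By Lemmas \ref{L:linear} and \ref{L:Taylor} (i),
$$
\tn{m\tilde\rho}\lesssim Z:=\|\tilde\rho\|_{L^2(Q)}+\var^2+\var|\nu| .
$$
Notice that $Z>0$, as $w\ne W$. Let $\hat r,c_1,c_2$ be the limits of $\tilde\rho/Z$, $\var^2/Z$ and $\var\nu/Z$. Then
$$
\cL_\infty\hat r=\tfrac12c_1Gy^2-c_2Gy,\qquad\hat r\perp G',\ Gy,\qquad\|\hat r\|_{L^2(Q)}+c_1+|c_2|=1 .
$$
Testing with $Gy$ gives $c_2=0$. Since $\cL_\infty r_\infty=\frac12Gy^2$, we get $\hat r=c_1r_\infty$. Hence $c_1>0$, and Step 1 follows.

{\em Step 2: the sign of $\nu$.} We have $P\rho=b\,g'(W)\rho+b\,\cR(\rho)$, and $\cK(W)=0$ by parity. So the identity $\cK(W+\rho)=0$ becomes
\begin{equation}\label{eq:expand}
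\var\int\kappa\varphi+\int\kappa y\tilde\rho+b\int FW\cR(\rho)+\cK(\rho)=0 .
\end{equation}
The third term is $o(\var^3)$ by Lemma \ref{L:Taylor} (ii). The second and the fourth are $O((1+|\xi|)\var^2)$. Dividing by $\var(1+|\xi|)$ and using (\ref{eq:kphi}), we see that $\xi\to3/4$.

In particular $\psi_0$ is available. Since $\psi_0\perp\varphi$ and $\tilde\rho\perp\varphi y$,
$$
\int\kappa y\tilde\rho=\ip{\psi_0y}{\cL\rho}=b\int\psi_0y\,\cR(\rho)=o(\var^3).
$$
Next, $\cK(\varphi y)=0$ by parity, and $\cK(r)=O(1)$. By their equations, $Pr$ and $P(\varphi y)$ are bounded in $L^2_{\rm loc}$. So (\ref{eq:rule}) gives
$$
\frac{\cK(\rho)}{\var^3}\to\ip{Gy^2}{(P_\infty-\tfrac34)r_\infty}+\ip{y\,r_\infty}{(P_\infty-\tfrac34)Gy}=\frac74\ms+\frac14\ms .
$$
Here we used $\int G'^2=\ms/4$ and $r_\infty=\frac12G(y^2-1)-\frac12G$. Thus (\ref{eq:expand}) yields
$$
\int\kappa\varphi=-(2\ms+o(1))\,\var^2<0,
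$$
and $\nu<0$ by Lemma \ref{L:phi}.

{\em Step 3: comparison of $K$.} With $K=K(W)\to1/4$ we have
$$
\ip w{(P-K)w}=2\var^2\ip{(P-K)W}r+\var^2\ip{\varphi y}{(P-K)\varphi y}+O(\var^3).
$$
The first scalar product tends to $\int(\log G-\frac14)G\,r_\infty=0$, and the second one to $\ms$. Hence $K(w)>K(W)$.
\QED

\noindent{\bf Proof of Theorem \ref{T:main}.}
Lemma \ref{L:phi} and Proposition \ref{P:key} hold along arbitrary sequences. We combine them with Theorem \ref{T:all}, noticing that $\xi\ge1/2$ implies $b\ge1$, and that $\xi\le1$ implies $b\le1+2\delta$. We find that for any $\epsilon\in(0,1/4)$ the following holds for large $N$, all $q$ and all $\mu>0$:
\begin{enumerate}
\item[(a)] if $\xi\ge\frac34+\epsilon$, every radial ground state is linearly unstable;
\item[(b)] if $\xi\le1$ and there is a nonradial ground state $w$, then $\xi\ge\frac34-\epsilon$, and every radial ground state $W$ is linearly unstable and satisfies $K(W)<K(w)$.
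\end{enumerate}

Let $\mathcal B$ be the open set of those $\mu>0$ for which $D(\mu):=\log(S_q^{\rm rad}/S_q)$ is positive. By (a), it contains all $\mu$ with $\xi\ge\frac34+\epsilon$. For $\mu\in\mathcal B$ all ground states are nonradial, so radial ground states are unstable by (a) and (b). For $\mu\notin\mathcal B$ radial ground states are ground states, hence stable, and by (b) there is no nonradial ground state.

It remains to see that $\mathcal B$ is a half-line. Both infima are concave in $\mu$. At points where they are differentiable,
$$
D'(\mu)=\frac1{\gamma^2(1+p_*K(W))+\mu}-\frac1{\gamma^2(1+p_*K(w))+\mu}.
$$
By (b), $D$ is increasing on each interval contained in $\mathcal B\cap\{\xi<1\}$. So no component of $\mathcal B$ has a finite right endpoint, and $\mathcal B=(\mu_*,\infty)$. By (a) and (b), the value of $\xi$ at $\mu_*$ is within $\epsilon$ of $3/4$; in particular $\mu_*>0$.

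We put $\la_*=-\mu_*$. The case $\la\ge0$ is covered by \cite[Theorem 5.1]{BM}, so (i) and (ii) are proved. Finally (iii) follows from (\ref{eq:bxi}), since $\theta/(1-\theta)=2\beta/(Np)$.
\QED

\noindent{\bf Proof of Corollary \ref{C:sign}.}
We have $2\beta=(N-4)(\sst-q)$ and $p\le p_*$. By Theorem \ref{T:main} (iii), for large $N$,
$$
-\la_*\ge\frac{N(N-4)^4}{128}(\sst-q)>(N-2)^2 .
$$
In the variable $t$, a radial solution satisfies
$$
W''''-2(\gamma+2)W''+(\gamma^2-\la)W=(\gamma^2-\la)|W|^pW .
$$
If $\la<-(N-2)^2$, the four characteristic roots are distinct, and neither real nor purely imaginary. So $W$ decays exponentially and $|W|^p$ is integrable. By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, $W$ is asymptotic to a nonzero damped oscillation.
\QED

\begin{Remark}
Step 1 in the proof of Proposition \ref{P:key} also applies when $w$ is a second radial ground state, in which case $\var=0$. It shows that for large $N$, in the range (\ref{eq:range}), the radial ground state is unique up to dilations and sign. In particular the ground state at $\la=\la_*$ is unique in this sense.
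\end{Remark}

\appendix
\section{Appendix}

\noindent{\bf Proof of Lemma \ref{L:tail}.}
On bounded sets $W\to G>0$, and plain intervals of unit length will do. So we consider $s\ge R$, with $R$ large; the case $s\le-R$ is the same. The function $M$ is continuous, nonincreasing and, by uniqueness for the Cauchy problem, positive.

Put $V(s)=b(1-M(s)^p)/p$, so that $1\lesssim V\lesssim|\log M|$. Let $\omega(s)$ and $\omega(s)\vartheta(s)$ be the smallest and the largest positive real parts of the roots of $\delta z^4-z^2+V(s)$. Explicitly,
$$
\omega^2=\frac{2V}{1+\sqrt{1-4\delta V}}\quad\textrm{if $4\delta V\le1$},\qquad\omega^2=\frac{1+2\sqrt{\delta V}}{4\delta}\quad\textrm{if $4\delta V\ge1$}.
$$
Thus $\omega$ is nondecreasing, $\vartheta\ge1$ is nonincreasing, and $1\lesssim\omega^2\le2V$. If $M$ changes by a bounded factor, so does $\omega$.

\medskip
{\em Step 1: blow-up.} Let $s_N\to\infty$, and denote by $M_N,V_N,\omega_N$ the values at $s_N$. Then $V_N\to\infty$ and $\omega_N\to\infty$. By (\ref{eq:scal}), $u_N(x)=W(s_N+x/\omega_N)/M_N$ solves
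$$
A_Nu_N''''-\Big(1+\frac2\gamma\Big)B_Nu_N''+u_N=\frac{bM_N^p}{V_N}\,g(u_N),\qquad A_N=\frac{\delta\omega_N^4}{V_N},\quad B_N=\frac{\omega_N^2}{V_N}.
$$
We have $A_N+B_N\approx1$, so we may assume that $(A_N,B_N)\to(A,B)\ne(0,0)$. Suppose that $u_N$ is locally bounded. Testing with $\chi^4u_N$ for a cut-off $\chi$, we see that $u_N$ is bounded in $H^1_{\rm loc}$. If $A>0$, it is also bounded in $H^4_{\rm loc}$. So $u_N\to u$ locally uniformly, and in $C^3_{\rm loc}$ if $A>0$, where
\begin{equation}\label{eq:const}
Au''''-Bu''+u=0 .
\end{equation}
The characteristic roots of (\ref{eq:const}) are $\pm1$ if $A=0$. If $A>0$, their real parts are $\pm1$ and $\pm\lim\vartheta(s_N)$.

\medskip
{\em Step 2: $M$ does not decay too fast.} Put $\alpha(s)=9/8$ if $\vartheta(s)\ge5/4$, and $\alpha(s)=11/8$ otherwise. Notice that $\alpha$ is nondecreasing. We claim that there are $T$ and $R$ such that, for large $N$,
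\begin{equation}\label{eq:doub}
M\big(s+T/\omega(s)\big)\ge e^{-\alpha(s)T}M(s)\qquad\textrm{for all $s\ge R$.}
\end{equation}

We first choose $T$. Let $u\ne0$ solve $(\partial+z_1)(\partial+z_2)u=0$, with $z_1,z_2$ in a fixed compact subset of $\{1\le{\rm Re}\,z\le5/4\}$. Then $\sup_{x'\ge x}|u(x')|\approx|u(x)|+|u'(x)|$, and hence
$$
\sup_{x\ge T}|u|\gtrsim e^{-21T/16}\sup_{x\ge0}|u| .
$$
So we can fix $T$ such that $\sup_{x\ge T}|u|>e^{-11T/8}\sup_{x\ge0}|u|$ for all such solutions of (\ref{eq:const}). Next we fix $R$ such that
$$
G\big(s+T/\sqrt{-\log G(s)}\big)>e^{-9T/8}G(s)\qquad\textrm{for all $s\ge R$.}
$$
This is possible, since the ratio of the two values of $G$ tends to $e^{-T}$.

Suppose that (\ref{eq:doub}) fails along a subsequence. Choose a point of failure $s_N$ at distance less than $T/\omega_N$ from the infimum of such points. On bounded sets $M\to G$ and $\omega\to\sqrt{-\log G}$, so $s_N\to\infty$ by the choice of $R$. We may assume that $\alpha(s_N)=\alpha$ is constant.

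We apply (\ref{eq:doub}) at the points $s_N-jT/\omega_N$, $j\ge1$, and use the monotonicity of $M$, $\omega$ and $\alpha(\cdot)$. For $x\ge0$ in any bounded set we get
\begin{equation}\label{eq:back}
M(s_N-x/\omega_N)\le e^{\alpha(x+T)}M_N .
\end{equation}
So Step 1 applies. By the failure at $s_N$, the limit satisfies
$$
\sup_{x\ge0}|u|=1,\qquad\sup_{x\ge T}|u|\le e^{-\alpha T},\qquad|u(x)|\lesssim e^{\alpha|x|}\ \textrm{ for $x<0$.}
$$
In particular $u$ is a combination of decaying modes. If $\alpha=11/8$, this contradicts the choice of $T$. If $\alpha=9/8$, the bound for $x<0$ excludes the faster mode, whose rate is at least $5/4$. Then $u=\pm e^{-x}$, which contradicts the second inequality. Thus (\ref{eq:doub}) holds. Consequently (\ref{eq:back}) holds, with $\alpha=11/8$, for every sequence $s_N\to\infty$.

\medskip
{\em Step 3: the intervals.} For any $s_N\to\infty$, the limit $u$ in Step 1 is not zero. Otherwise $M_N=|W(s_N')|$ for some $s_N'$ with $\omega_N(s_N'-s_N)\to\infty$. Blowing up at $s_N'$ would then give a nonzero bounded solution of (\ref{eq:const}) on $\R$, which does not exist.

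Since $u$ is bounded for $x\ge0$, there are two cases. Either $A=0$ and $u$ is a multiple of $e^{-x}$. Or $A>0$, the convergence is in $C^3_{\rm loc}$, and $u$ solves a second order equation, so that $u$ and $u'$ have no common zero. In both cases $\log|u_N|$ is bounded in $L^2_{\rm loc}$.

By compactness there is $c>0$ such that, for large $N$ and all $s\ge R$, one of the following holds on the interval $|s'-s|\le c/\omega(s)$:
\begin{itemize}
\item $|W|\ge cM(s)$;
\item $\delta V(s)\ge c$, $|W'|\ge c\,\omega(s)M(s)$, and $|W^{(j)}|\lesssim\omega(s)^jM(s)$ for $j\le3$.
\end{itemize}
In the second case $N\lesssim V\lesssim|\log M|$. By Step 2, $M$ and $\omega$ change by bounded factors on these intervals. So we can select among them a covering with bounded overlap and construct the $\eta_J$.

\medskip
{\em Step 4: the bounds on $\psi$.} For $\psi=W\cosh t$ they follow from those on $W$, since $M\lesssim e^{-k|s|}$ for all $k$. Let $\psi$ be $\varphi$ or $\psi_0$. It is uniformly bounded, vanishes at infinity, and solves
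$$
P_1\psi-b\,g'(W)\psi=\nu'\psi+f .
$$
Here $(\nu',f)=(\nu,0)$ for $\varphi$, and $(\nu',f)=(0,\kappa-c\varphi)$ for $\psi_0$. Treating $\varphi$ first, we may assume that $|f|\lesssim M^{2/3}$.

Suppose that $\max_{s\ge0}|\psi|/(M^{2/3}+\epsilon_N)\to\infty$ for some numbers $\epsilon_N>0$. Let $s_N$ be a maximum point; then $s_N\to\infty$. Put $v_N(x)=\psi(s_N+x/\omega_N)/\psi(s_N)$. By (\ref{eq:back}), $|v_N|\le1$ for $x\ge0$, and locally $|v_N|\lesssim e^{11|x|/12}$ for $x<0$. We have
$$
b\,g'(W)=-V_N+bM_N^p\,g'(u_N),
$$
and $g'(u_N)$ is bounded in $L^2_{\rm loc}$ by Step 3. Dividing the equation by $V_N$ and arguing as in Step 1, we find that $v_N$ converges to a solution $v$ of (\ref{eq:const}) with $v(0)=1$. But all characteristic roots satisfy $|{\rm Re}\,z|\ge1$, so the growth bounds force $v=0$.

This contradiction proves that $|\psi|\lesssim M^{2/3}$. On nodal intervals the coefficient $\delta\omega^4/V$ is bounded away from zero. Interior $H^4$ estimates for the rescaled equation then give the bounds on the derivatives.
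\QED

\end{document}
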